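\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}}
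\newcommand{\bN}{\mathbf{N}}
\newcommand{\bI}{\mathbf{I}}

\title{A short construction of multiphase high-frequency solutions to the Klein-Gordon-Maxwell equations in Lorenz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Salvi's theorems on multiphase high-frequency solutions to the Klein-Gordon-Maxwell equations in the (3+1)-dimensional Minkowski spacetime. These solutions exist on an interval independent of the wavelength, follow geometric optics, and converge to a solution of a system with backreaction. The hypotheses on the data are unchanged. We estimate the remainder both at the energy level and one derivative below it. The large coefficient created by the oscillations causes a loss at the first level and an equal gain at the second, so that Gr\"onwall's lemma applies. The remainder then solves a single semilinear wave system, and the constraints are solved by an explicit formula.
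\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the Klein-Gordon-Maxwell (KGM) system on $\R^{3+1}$,
\begin{equation}\label{KGM}
\begin{cases}
\partial_\alpha F^{\alpha\beta}=J^\beta(A,\Phi):=\Im(\overline\Phi\,\partial^\beta\Phi)+A^\beta|\Phi|^2,\\
(\partial^\alpha+iA^\alpha)(\partial_\alpha+iA_\alpha)\Phi=0 .
\end{cases}
\end{equation}
Here $A$ is a real four-potential, $F=dA$, and $\Phi$ is a complex field. The signature is $(-,+,+,+)$, so that $\Box=-\partial_t^2+\Delta$. At $t=0$ we prescribe a background plus finitely many waves of wavelength $\lambda$ and amplitude $\lambda^{1/2}$:
\begin{equation}\label{ansatz}
a^\alpha_{1\lambda}=a_0^\alpha+\lambda^{1/2}\sum_{\sA\in\mathbb A}\Re\big(\overline{w^\alpha_\sA}\,e^{iv_\sA/\lambda}\big),\qquad
\phi_{1\lambda}=\phi_0+\lambda^{1/2}\sum_{\sA\in\mathbb A}\psi_\sA e^{iv_\sA/\lambda}.
\end{equation}
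The following result is due to Salvi \cite{Salvi}. Precise statements are in Section~\ref{sec:results}.

\begin{thm}[Rough version]
Suppose that the ansatz \eqref{ansatz} is polarized, has coherent phases and satisfies the background constraints. For small $\lambda$ it launches a solution of \eqref{KGM} in Lorenz gauge, which stays close to its geometric optics approximation on an interval independent of $\lambda$. The limit $(A_0,\Phi_0)$ as $\lambda\to0$ solves the KGM-null-transport system
\begin{equation}\label{KGMn}
\begin{cases}
\partial_\alpha F_0^{\alpha\beta}=J^\beta(A_0,\Phi_0)+\sum_\sA\rho_\sA\,\partial^\beta u_\sA,\\
(\partial^\alpha+iA_0^\alpha)(\partial_\alpha+iA_{0\alpha})\Phi_0=0,\\
\partial^\alpha u_\sA\partial_\alpha u_\sA=0,\qquad \partial_\alpha(\rho_\sA\,\partial^\alpha u_\sA)=0 .
\end{cases}
\end{equation}
\end{thm}

For the general theory of nonlinear geometric optics we refer to \cite{Metivier}. For gauge systems that include KGM, Jeanne \cite{Jeanne} justified expansions with one phase, starting from approximate solutions of higher order. The extra current in \eqref{KGMn} is a backreaction, analogous to the one in Burnett's conjecture for the Einstein equations \cite{Burnett,HL,Touati}. Global existence is known for KGM \cite{EM,ST}, but it gives no comparison with the ansatz and we do not use it. To our knowledge, the only previous proof of the theorem is that of \cite{Salvi}.

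Our purpose is to give a much shorter one. In Lorenz gauge the system has the form $\Box\bF=\bF\partial\bF+\bF^3$. An approximate solution has the form $\bF_0+\bG$, with $|\bG|\lesssim\lambda^{1/2}$ and $|\partial\bG|\lesssim\lambda^{-1/2}$. The equation for the remainder $\bE$ therefore contains the term $\bE\,\partial\bG$, whose coefficient is large. In \cite{Salvi} this term is absorbed by oscillating unknowns which solve transport equations coupled to $\bE$. That coupling loses a derivative, and much of the proof is spent on recovering it.

We leave the term where it is. In the energy estimate it costs $\lambda^{-1/2}\|\bE\|_{L^2}$. In the estimate for $\|\bE\|_{L^2}$, which is one derivative lower, we write
\[
\bE\,\partial\bG=\partial(\bE\bG)-\bG\,\partial\bE ,
\]
and it costs only $\lambda^{1/2}\|\bE\|_{H^1}$. The two powers of $\lambda$ cancel. Thus
\[
\lambda^{-1}\|\bE\|_{L^2}+\lambda^{-1/2}\|\partial\bE\|_{L^2}
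\]
satisfies a Gr\"onwall inequality that is uniform in $\lambda$. For this quantity to be bounded, the residual of the approximate solution must be $O(\lambda)$ at the lower level. It is, because its terms of size $\lambda^{1/2}$ all oscillate.

\subsection{Generalities on KGM and the Lorenz gauge}

Write $\bF=(A,\Phi)$, with values in $\R^4\times\mathbb C\simeq\R^6$. When $\partial_\alpha A^\alpha=0$, system \eqref{KGM} becomes
\begin{equation}\label{KGML}
\Box\bF=\cN(\bF):=\big(J(A,\Phi),\ -2iA^\alpha\partial_\alpha\Phi+A^\alpha A_\alpha\Phi\big).
\end{equation}
We have $\cN(\bF)=Q^\alpha(\bF,\partial_\alpha\bF)+P(\bF)$, where the $Q^\alpha$ are constant real-bilinear maps and $P$ is a homogeneous cubic polynomial. Note that $\cN$ contains no derivative of $A$. The way back from \eqref{KGML} to \eqref{KGM} is classical.

\begin{lem}\label{lem:gauge}
Let $\partial_t^k\bF\in C([0,T],H^{2-k}_{loc})$ for $k\le2$. Suppose that $\Box\bF=\cN(\bF)+(j,0)$ with $\partial_\beta j^\beta=0$, and that at $t=0$
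\begin{equation}\label{constraints}
\partial_\alpha A^\alpha=0,\qquad \Delta A^0+\partial_i\partial_tA^i=J^0+j^0 .
\end{equation}
Then $\partial_\alpha A^\alpha=0$ on $[0,T]$, and $\bF$ solves \eqref{KGM} with $J+j$ in place of $J$.
\end{lem}

\begin{proof}
Let $\ell=\partial_\alpha A^\alpha$. The equation for $\Phi$ gives $\Im(\overline\Phi\,\Box\Phi)=-A^\alpha\partial_\alpha|\Phi|^2$. Hence $\Box\ell=\partial_\beta J^\beta=|\Phi|^2\ell$. The identity
\begin{equation}\label{gaussid}
\Delta A^0+\partial_i\partial_tA^i=\Box A^0+\partial_t\ell
\end{equation}
and \eqref{constraints} show that $\ell=\partial_t\ell=0$ at $t=0$. So $\ell=0$, by uniqueness for linear wave equations with a locally bounded potential.
\end{proof}

\subsection{Outline of the paper}

Section~\ref{sec:not} contains the definitions and Section~\ref{sec:results} the statements. We build the approximate solution in Section~\ref{sec:approx}, the initial data in Section~\ref{sec:data} and the exact solution in Section~\ref{sec:exact}. Section~\ref{sec:end} concludes the proof and compares it with earlier work. The standard inequalities we use are collected in the Appendix.

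\section{Notations and definitions}\label{sec:not}

\subsection{General notations}

We write $\nabla$ for the spatial gradient, $\partial=(\partial_t,\nabla)$, and $\langle du,du'\rangle=\partial^\alpha u\,\partial_\alpha u'$. The norm of $L^p(\R^3)$ is $\|\cdot\|_p$. Throughout, $0<\lambda\le1$ and
\[
\|h\|_{1,\lambda}=\|h\|_2+\lambda\|\nabla h\|_2 .
\]
The weighted space $H^m_\delta$ has the norm $\sum_{k\le m}\|(1+|x|^2)^{(\delta+k)/2}\nabla^kh\|_2$. Fractional orders are defined by interpolation. We say that $h\in\cH^m$, respectively $h\in\cH^m_\delta$, if for all $k\le m$
\[
\partial_t^kh\in C([0,T],H^{m-k}),\qquad\text{respectively}\qquad \partial_t^kh\in C([0,T],H^{m-k}_{\delta+k}).
\]
The initial amplitudes will be supported in the closed ball $B_S$. We set
\[
K=\{0\le t\le T,\ |x|\le S+t\}\ \subset\ \Omega=\{0\le t\le T,\ |x|\le S+1+2T-t\},
\]
and let $\cX^m$ be the space of functions in $\cH^m$ supported in $K$. By Sobolev's inequalities, multiplication by a function that is locally in $\cH^m$, with $m\ge2$, preserves $\cX^k$ for $k\le m$.

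For a real function $\theta$, let $\sL_\theta=2\partial^\alpha\theta\,\partial_\alpha+\Box\theta$. Then
\begin{equation}\label{box}
\Box(be^{i\theta/\lambda})=\big(-\lambda^{-2}\langle d\theta,d\theta\rangle b+i\lambda^{-1}\sL_\theta b+\Box b\big)e^{i\theta/\lambda}.
\end{equation}
Constants in $\lesssim$ do not depend on $\lambda$ or $t$. As in the proofs of \cite{Salvi}, they may depend on $T$, $S$, $|\mathbb A|$, the norms of the background, and the lower bound $\eta_0$ defined after Lemma~\ref{lem:phases}.

\subsection{Phases}

\begin{defi}\label{def:phases}
A \emph{coherent initial phase set} is a finite family of real functions $v_\sA\in H^5_{\delta_1}$, with $\delta_1<-5/2$ and $\inf|\nabla v_\sA|>0$, with the following properties. For $\sA\ne\sB$, the gradients $\nabla v_\sA$ and $\nabla v_\sB$ differ at every point. Moreover they are positively proportional either everywhere or nowhere. In the first case the couple $(\sA,\sB)$ is \emph{aligned} and belongs to $\mathscr C$. In the second it is \emph{separated} and belongs to $\mathscr S$. We put $\dot v_\sA=-|\nabla v_\sA|$.
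\end{defi}

\begin{lem}\label{lem:phases}
There exist $T>0$ and $u_\sA\in\cH^5_{\delta_1}$ such that $u_\sA|_{t=0}=v_\sA$ and $\partial_tu_\sA=-|\nabla u_\sA|<0$ on $\Omega$. For any such $T$ and $u_\sA$, the following hold on $\Omega$.
\begin{enumerate}[label=(\alph*)]
\item If $(\sA,\sB)\in\mathscr C$, then $du_\sA=k\,du_\sB$ for a function $k>0$ that never equals $1$.
\item If $(\sA,\sB)\in\mathscr S$, then $\langle du_\sA,du_\sB\rangle\ne0$.
\item If $\sA\ne\sB$, then $\nabla(u_\sA-u_\sB)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty$ equal $1$ on $B_{S+4}$. Let $h\in C_c^\infty(\R^3\setminus\{0\})$ equal $|p|$ near $\nabla v_\sA(B_{S+3})$. The problem $\partial_t\tilde u+h(\nabla\tilde u)=0$, $\tilde u|_{t=0}=\chi v_\sA$, has a compactly supported solution in $\cH^5$ for a short time. Indeed, its gradient is obtained from the symmetric hyperbolic system $\partial_tp+h'(p)\cdot\nabla p=0$, which is locally well posed in $H^4$ \cite{Kato} and preserves $\operatorname{curl}p=0$. By continuity, $u_\sA=\tilde u+(1-\chi)v_\sA$ has the required properties if $T\le1$ is small.

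Differentiating the eikonal equation gives
\begin{equation}\label{geodesic}
\partial^\alpha u_\sA\,\partial_\alpha\partial_\beta u_\sA=0 .
\end{equation}
So the rays of $u_\sA$ are null straight lines along which $du_\sA$ is constant. Traced backwards, they stay in $\Omega$ and reach $t=0$. If $du_\sA$ and $du_\sB$ are proportional at one point of such a ray, then it is also a ray of $u_\sB$, and they are proportional with the same ratio all along it. Finally, two null vectors are orthogonal exactly when they are proportional. Thus (a) and (b) follow from Definition~\ref{def:phases}, and they imply (c).
\end{proof}

Since $\Omega$ is compact, $|\nabla u_\sA|$ and the quantities in (b) and (c) are bounded below in modulus by some $\eta_0>0$. We abbreviate $\sL_\sA=\sL_{u_\sA}$ and $e_\sA=e^{iu_\sA/\lambda}$.

\subsection{Initial ansatz}

\begin{defi}\label{def:adm}
A set $(a_0,\dot a_0,\phi_0,\dot\phi_0,v_\sA,\psi_\sA,w_\sA)$, with $a_0$ and $\dot a_0$ real, is an \emph{admissible background initial data set} if the following hold.
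\begin{enumerate}[label=(\roman*)]
\item The $v_\sA$ form a coherent initial phase set.
\item The functions $a_0^i,\phi_0,\psi_\sA,w^\alpha_\sA\in H^3$ and $\dot a_0^i,\dot\phi_0\in H^2$ are supported in $B_S$. Moreover $a_0^0\in H^3_{\delta_0}$ for some $\delta_0>-3/2$.
\item The gauge condition, Gauss's law and the polarization condition hold:
\begin{gather*}
\dot a_0^0+\partial_ia_0^i=0,\qquad
\Delta a_0^0+\partial_i\dot a_0^i=\Im(\phi_0\overline{\dot\phi_0})+a_0^0|\phi_0|^2-\sum_\sA\dot v_\sA|\psi_\sA|^2,\\
\dot v_\sA w^0_\sA+\partial_iv_\sA w_\sA^i=0 .
\end{gather*}
\end{enumerate}
\end{defi}

These are the hypotheses of \cite{Salvi}. Nothing is assumed to be small.

\subsection{Oscillating terms and approximate solutions}

A \emph{term of order $m$} is a function $\lambda^mbe^{i\theta/\lambda}$. Its \emph{amplitude} $b\in\cX^1$ does not depend on $\lambda$. Its \emph{phase} $\theta$ is an integer combination of the $u_\sA$, possibly zero. A real part is counted as two conjugate terms, and all sums of terms are finite.

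\begin{lem}\label{lem:osc}
Let $h=\lambda^mbe^{i\theta/\lambda}$ be a term of order $m$.
\begin{enumerate}[label=(\alph*)]
\item We have $\|h\|_{1,\lambda}\lesssim\lambda^m$.
\item If $d\theta\ne0$ on $\Omega$, then $h=\partial_\alpha f^\alpha+g$ with $f\in\cX^1$, $g\in\cX^0$ and $\|f\|_2+\|g\|_2\lesssim\lambda^{m+1}$.
\item If $\nabla\theta\ne0$ on $\Omega$ and $b\in\cX^k$ with $k\in\{1,2\}$, then $\|h\|_{H^{-k}}\lesssim\lambda^{m+k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate. If $iX^\alpha\partial_\alpha\theta=1$, then
\[
be^{i\theta/\lambda}=\lambda\,\partial_\alpha\big(X^\alpha be^{i\theta/\lambda}\big)-\lambda\,\partial_\alpha(X^\alpha b)\,e^{i\theta/\lambda}.
\]
For (b), take $X^\alpha=-i\partial_\alpha\theta/\sum_\beta(\partial_\beta\theta)^2$. For (c), apply the identity $k$ times with $X=(0,-i\nabla\theta/|\nabla\theta|^2)$. Both fields are $C^2$ on $\Omega$.
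\end{proof}

\begin{defi}\label{def:almost}
Following \cite{Salvi}, a family $(A,\Phi)$ depending on $\lambda$ is an \emph{almost approximate solution of order one} if $\|\partial_\alpha A^\alpha\|_2\lesssim\lambda^{1/2}$ and each of
\[
\Box A-J(A,\Phi),\qquad(\partial^\alpha+iA^\alpha)(\partial_\alpha+iA_\alpha)\Phi
\]
is, up to $O(\lambda^{1/2})$ in $L^2$, a sum of terms of order $0$ with amplitudes in $\cX^3$. The phase of each of these terms must satisfy $\langle d\theta,d\theta\rangle=0$ either everywhere or nowhere in $\Omega$.
\end{defi}

\section{Main results}\label{sec:results}

\subsection{Main Theorems}

The next two statements are Theorems 3.1 and 3.2 of \cite{Salvi}; see Remark~\ref{rem:reading}.

\begin{thm}\label{thm1}
For every admissible background initial data set there are $T,\lambda_0,C>0$ such that the following hold for $0<\lambda<\lambda_0$.
\begin{enumerate}
\item System \eqref{KGM} has a solution $\bF_\lambda=(A_\lambda,\Phi_\lambda)$ in Lorenz gauge on $[0,T]$, equal to $(a_{1\lambda},\phi_{1\lambda})$ at $t=0$. It satisfies $A^i_\lambda,\Phi_\lambda\in\cH^2$ and $A_\lambda^0\in\cH^2_{\delta_0}$.
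\item We have $\bF_\lambda=\bF_{1\lambda}+\bZ_\lambda$, where $\bF_{1\lambda}=(A_{1\lambda},\Phi_{1\lambda})$ is an almost approximate solution of order one of the form
\begin{equation}\label{F1}
A_{1\lambda}=A_0+\lambda^{1/2}\sum_\sA\Re\big(\overline{W_\sA}\,e_\sA\big),\qquad
\Phi_{1\lambda}=\Phi_0+\lambda^{1/2}\sum_\sA\Psi_\sA e_\sA .
\end{equation}
The background does not depend on $\lambda$, and $A_0^0\in\cH^3_{\delta_0}$, $A_0^i,\Phi_0,\Psi_\sA,W_\sA\in\cH^3$, $u_\sA\in\cH^5_{\delta_1}$. The error $\bZ_\lambda=(Z_\lambda,\mathcal Z_\lambda)$ satisfies $Z^i_\lambda,\mathcal Z_\lambda\in\cH^2$ and $Z^0_\lambda\in\cH^2_{\delta_0}$.
\item For all $t\in[0,T]$ and $s\in[0,1]$,
\begin{align*}
\|A^0_\lambda(t)\|_{H^{1/2}_{\delta_0}}+\|A^i_\lambda(t)\|_{H^{1/2}}+\|\Phi_\lambda(t)\|_{H^{1/2}}&\le C,\\
\|Z^0_\lambda(t)\|_{H^{1-s}_{\delta_0}}+\|Z^i_\lambda(t)\|_{H^{1-s}}+\|\mathcal Z_\lambda(t)\|_{H^{1-s}}&\le C\lambda^s .
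\end{align*}
\end{enumerate}
For $T$ one may take any time of existence of the phases and the background, in the sense of Lemma~\ref{lem:phases} and Proposition~\ref{prop:bg}.
\end{thm}

\begin{thm}\label{thm2}
Let $\bF_\lambda$ be as above and $\bF_0=(A_0,\Phi_0)$.
\begin{enumerate}
\item For each $t\in[0,T]$, as $\lambda\to0$, we have $(\bF_\lambda-\bF_0)(t)\to0$ in $L^2$ and $(A^0_\lambda-A^0_0)(t)\to0$ in $L^2_{\delta_0}$. Moreover $\partial(\bF_\lambda-\bF_0)(t)\rightharpoonup0$ in $H^{-1/2}$ and $\partial\bZ_\lambda(t)\rightharpoonup0$ in $L^2$. Finally, $\bF_\lambda\to\bF_0$ in $L^p([0,T],L^\infty)$ for every $1\le p<\infty$.
\item The limit $\bF_0$ solves \eqref{KGMn} with $\rho_\sA=|\Psi_\sA|^2$. The eikonal equation holds on the neighbourhood $\Omega$ of the supports of the $\rho_\sA$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:reading}
The statements in \cite{Salvi} use a weight $\delta\le\delta_0$ and the range $s\le1/2$, and both are covered above. Two assertions there cannot be taken literally, and we have stated them in a form that is true.
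\begin{enumerate}[label=(\roman*)]
\item The convergence $\partial\bF_\lambda\rightharpoonup\partial\bF_0$ is said to be weak in $L^2$. But $\lambda\|\nabla\phi_{1\lambda}\|_2^2\to\sum_\sA\|\psi_\sA\nabla v_\sA\|_2^2$, so the family is unbounded in $L^2$ as soon as some $\psi_\sA\ne0$. The $L^2$ pairings must be taken against more regular functions, and we allow all of $H^{1/2}$.
\item The eikonal equation is written on all of $[0,T]\times\R^3$. But $v=x_1+\sin(x_2^2)$ is admissible for $\delta_1$ negative enough, and its rays focus at time $1/(4x_2^2)$ when $\sin(x_2^2)=1$. So there may be no $C^2$ solution on any such slab. When solutions on the slab do exist we may use them, since only their values on $\Omega$ enter the proof.
\end{enumerate}
\end{rem}

\subsection{Steps of the proof}

\begin{enumerate}[label=(\roman*)]
\item We construct $\bF_{1\lambda}$. Its residual consists of interactions $\bI$ of order $0$ and of smaller terms.
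\item We solve the constraints by changing $\partial_tA_{1\lambda}|_{t=0}$ and nothing else.
\item We remove $\bI$ with a corrector $\bY$ computed from the background. The new residual is $O(\lambda^{1/2})$ in $L^2$ and $O(\lambda)$ one derivative lower.
\item We solve for the remainder $\bE=\bZ_\lambda-\bY$ by the estimate described in the Introduction.
\end{enumerate}

\section{First-order approximation}\label{sec:approx}

\begin{prop}\label{prop:bg}
For some $T>0$ the system
\begin{equation}\label{bg}
\begin{cases}
\Box\bF_0=\cN(\bF_0)+(j,0),\qquad j^\beta=\sum_\sA|\Psi_\sA|^2\partial^\beta u_\sA,\\
\sL_\sA\Psi_\sA=-2iA_0^\alpha\partial_\alpha u_\sA\Psi_\sA,\\
\sL_\sA W_\sA^\beta=i\,\partial^\beta u_\sA\overline{\Psi_\sA}\,\Phi_0
\end{cases}
\end{equation}
has a solution with the data of Definition~\ref{def:adm}, such that $A_0^i,\Phi_0,\Psi_\sA,W_\sA\in\cX^3$ and $A^0_0\in\cH^3_{\delta_0}$. Any such solution solves \eqref{KGMn} with $\rho_\sA=|\Psi_\sA|^2$, and satisfies
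\begin{gather}
\partial_\alpha A_0^\alpha=0,\qquad\partial_\alpha u_\sA W^\alpha_\sA=0,\label{pol}\\
\|\bF_0\|_\infty+\|\partial\bF_0\|_\infty+\|\nabla\partial\bF_0\|_3\lesssim1 .\label{F0}
\end{gather}
\end{prop}

\begin{proof}
Outside $B_S$, the constraints say that $\dot a_0^0=0$ and that $a^0_0$ is harmonic. The free wave with data $(a_0^0,\dot a_0^0)$ is therefore locally in $\cH^3$ and equals $a_0^0(x)$ outside $K$. We subtract it from $A_0^0$, after which all unknowns are supported in $K$. Measure them in $H^3$, and $\partial_t\bF_0$ in $H^2$. The sources of the wave equations are then locally Lipschitz with values in $H^2$, and those of the transport equations with values in $H^3$. By the energy estimate and Lemma~\ref{lem:transport}, Picard iteration converges on a short interval. The regularity of the time derivatives follows from the equations.

The mean value property gives $\nabla^ka_0^0=O(|x|^{-k-\delta_0-3/2})$ at infinity. With Sobolev's inequalities near $K$, this proves \eqref{F0}.

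The second equation of \eqref{bg} gives $\partial_\alpha(|\Psi_\sA|^2\partial^\alpha u_\sA)=\Re(\overline{\Psi_\sA}\sL_\sA\Psi_\sA)=0$. So Lemma~\ref{lem:gauge} applies, and yields the gauge condition and \eqref{KGMn}. By \eqref{geodesic} and the third equation, $\sL_\sA(\partial_\alpha u_\sA W_\sA^\alpha)=0$. Hence the polarization propagates.
\end{proof}

From now on $T$ is fixed, and $\bF_{1\lambda}$ is defined by \eqref{F1}.

\begin{prop}\label{prop:res}
We have $\Box\bF_{1\lambda}-\cN(\bF_{1\lambda})=-\bI+\bR_1$, where $\bI=(I^\beta,I^\Phi)$ is given by
\[
I^\beta=\sum_{\sA\ne\sB}\partial^\beta u_\sA\,\Re\big(\Psi_\sA\overline{\Psi_\sB}\,e_\sA\overline{e_\sB}\big),\qquad
I^\Phi=2\sum_{(\sA,\sB)\in\mathscr S}\Re\big(\overline{W^\alpha_\sB}\,e_\sB\big)\,\partial_\alpha u_\sA\Psi_\sA e_\sA ,
\]
and $\bR_1$ is a sum of terms of order $1/2$ with phases $\pm u_\sA$ and of terms of order at least $1$. Moreover
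\begin{equation}\label{ell}
\ell:=\partial_\alpha A^\alpha_{1\lambda}=\lambda^{1/2}\sum_\sA\Re\big(\partial_\alpha\overline{W^\alpha_\sA}\,e_\sA\big).
\end{equation}
In particular, $\bF_{1\lambda}$ is an almost approximate solution of order one.
\end{prop}

\begin{proof}
By \eqref{box} and the eikonal equation,
\[
\Box\Phi_{1\lambda}=\Box\Phi_0+\sum_\sA\big(i\lambda^{-1/2}\sL_\sA\Psi_\sA+\lambda^{1/2}\Box\Psi_\sA\big)e_\sA ,
\]
and similarly for $A_{1\lambda}$. Note that $\Box\Psi_\sA,\Box W_\sA\in\cX^1$. The components of $\cN(\bF_{1\lambda})-\cN(\bF_0)$ are
\begin{gather*}
\lambda^{-1/2}\sum_\sA\partial^\beta u_\sA\Re\big(\overline{\Phi_0}\Psi_\sA e_\sA\big)+\sum_{\sA,\sB}\partial^\beta u_\sA\Re\big(\Psi_\sA\overline{\Psi_\sB}\,e_\sA\overline{e_\sB}\big)+\cdots,\\
2\lambda^{-1/2}\sum_\sA A_0^\alpha\partial_\alpha u_\sA\Psi_\sA e_\sA+2\sum_{\sA,\sB}\Re\big(\overline{W^\alpha_\sB}\,e_\sB\big)\partial_\alpha u_\sA\Psi_\sA e_\sA+\cdots .
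\end{gather*}
The omitted terms have order $1/2$ if exactly one factor oscillates, and order at least $1$ otherwise.

The transport equations in \eqref{bg} cancel the terms of order $-1/2$. The diagonal part of the first double sum is $j^\beta$. In the second double sum, the terms with $\sA=\sB$ or $(\sA,\sB)\in\mathscr C$ vanish by \eqref{pol}, since $du_\sA$ is then a multiple of $du_\sB$. This gives the formula for the residual, and \eqref{ell} also follows from \eqref{pol}.

For the last assertion, the covariant Klein-Gordon expression differs from the reduced one by $i\ell\Phi_{1\lambda}$. The phases of $\bI$ satisfy the required alternative by Lemma~\ref{lem:phases}.
\end{proof}

\section{Initial data for exact solutions}\label{sec:data}

By \eqref{gaussid}, the defect of $\bF_{1\lambda}$ in Gauss's law is
\[
\gamma:=\Delta A^0_{1\lambda}+\partial_i\partial_tA_{1\lambda}^i-J^0(\bF_{1\lambda})=\partial_t\ell-I^0+R_1^0 .
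\]
We prescribe, at $t=0$,
\begin{equation}\label{data}
\bF_\lambda=\bF_{1\lambda},\qquad\partial_t\bF_\lambda=\partial_t\bF_{1\lambda}+(\dot z,0),\qquad
\dot z^0=-\ell,\qquad\dot z^i=-\partial_i\Delta^{-1}\gamma .
\end{equation}

\begin{prop}\label{prop:data}
The data \eqref{data} satisfy \eqref{constraints} with $j=0$. Moreover $\dot z^0$ is supported in $B_S$, and
\[
\|\dot z\|_{H^{-1}}\lesssim\lambda,\qquad\|\dot z\|_{1,\lambda}\lesssim\lambda^{1/2}.
\]
\end{prop}

\begin{proof}
The constraints hold because $\dot z^0=-\ell$, $\partial_i\dot z^i=-\gamma$, and $J^0$ does not involve $\partial_tA$. The claims on $\dot z^0$ follow from \eqref{ell} and Lemma~\ref{lem:osc}.

By Proposition~\ref{prop:res}, $\gamma$ is a sum of terms of three kinds:
\begin{itemize}
\item order $-1/2$, with phase $\pm u_\sA$ and amplitude in $\cX^2$;
\item order $0$ or $1/2$, with phase $\pm u_\sA$ or $u_\sA-u_\sB$, $\sA\ne\sB$;
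\item order at least $1$.
\end{itemize}
The phases of the first two kinds have a nonvanishing spatial gradient. Lemma~\ref{lem:osc} thus gives
\[
\|\gamma\|_2\lesssim\lambda^{-1/2},\qquad\|\gamma\|_{H^{-1}}\lesssim\lambda^{1/2},\qquad\|\gamma\|_{H^{-2}}\lesssim\lambda .
\]
It remains to see that $\|\nabla\Delta^{-1}\gamma\|_{H^{1-k}}\lesssim\|\gamma\|_{H^{-k}}$ for $k=0,1,2$. This is clear for frequencies $|\xi|\ge1$. For $|\xi|\le1$ we have $|\hat\gamma(\xi)|\lesssim\|\gamma\|_{H^{-2}}$, because $\gamma(0,\cdot)$ is supported in $B_S$, and $|\xi|^{-1}$ is square integrable on the unit ball of $\R^3$.
\end{proof}

\section{Exact multiphase high-frequency solutions}\label{sec:exact}

\subsection{The corrector}

We define $\bY=\bY^{ell}+\bY^{res}$ so as to cancel $\bI$. Both parts are adapted from \cite{Salvi}.

\textbf{Separated couples.} Each term that such a couple contributes to $\bI$ has the form $be^{i\theta/\lambda}$, with $b\in\cX^3$ and $\langle d\theta,d\theta\rangle=\pm2\langle du_\sA,du_\sB\rangle\ne0$. We let $\bY^{ell}$ be the sum of the corresponding terms
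\[
-\lambda^2\langle d\theta,d\theta\rangle^{-1}\,b\,e^{i\theta/\lambda}.
\]
Conjugate terms have conjugate correctors, so the potential remains real.

\textbf{Aligned couples.} These contribute only to $I^\beta$. For $(\sA,\sB)\in\mathscr C$ put $\theta=u_\sA-u_\sB$. By Lemma~\ref{lem:phases}(a), $d\theta$ is null and nonzero, and $du_\sA=\mu\,d\theta$ with $\mu=\partial_tu_\sA/\partial_t\theta$. Let $c\in\cX^3$ be the solution, given by Lemma~\ref{lem:transport}, of
\[
i\sL_\theta c=\mu\,\Psi_\sA\overline{\Psi_\sB},\qquad c|_{t=0}=0 .
\]
We let $\bY^{res}$ have $\Phi$-component zero, and as $A^\beta$-component the sum over $\mathscr C$ of
\[
\lambda\,\Re\big(c\,\partial^\beta\theta\,e^{i\theta/\lambda}\big).
\]
Since \eqref{geodesic} also holds for $\theta$, we have $i\sL_\theta(c\,\partial^\beta\theta)=\partial^\beta u_\sA\Psi_\sA\overline{\Psi_\sB}$.

In both cases \eqref{box} applies, and shows that $\Box\bY-\bI$ is a sum of terms of order at least $1$. We set
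\[
\bV=\bF_{1\lambda}+\bY,\qquad\bG=\bV-\bF_0,\qquad\bR=\Box\bV-\cN(\bV).
\]

\begin{prop}\label{prop:V}
On $[0,T]$ we have
\begin{gather}
\|\bG\|_\infty+\lambda\|\partial\bG\|_\infty\lesssim\lambda^{1/2},\qquad\nabla\partial\bV=O_{L^\infty}(\lambda^{-3/2})+O_{L^3}(1),\label{G}\\
\|\bR\|_{1,\lambda}\lesssim\lambda^{1/2},\qquad\bR=\partial_\alpha f^\alpha+g\quad\text{with}\quad\|f\|_2+\|g\|_2\lesssim\lambda,\label{R}
\end{gather}
where $f\in\cX^1$ and $g\in\cX^0$.
\end{prop}

\begin{proof}
The function $\bG$ is a sum of terms of order at least $1/2$ with amplitudes $b\in\cX^3$. For these, $b$ and $\partial b$ are bounded, and $\nabla\partial b$ is bounded in $H^1\subset L^3$. Together with \eqref{F0}, this gives \eqref{G}.

By Lemma~\ref{lem:osc}, \eqref{R} follows if $\bR$ is a sum of terms of order at least $1$ and of terms of order $1/2$ whose phases have a nonvanishing differential. Write
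\[
\bR=\bR_1+(\Box\bY-\bI)-\big(\cN(\bV)-\cN(\bF_{1\lambda})\big).
\]
The first two summands have this form. Every monomial in the third contains a factor from $\bY$. Now $\bY^{ell}$ has order $2$, and $\partial\bY^{ell}$ has order at least $1$. The corrector $\bY^{res}$ has order $1$ and is never differentiated, because $\cN$ contains no derivative of $A$. The only possible factor of negative order is the leading part of $\partial\Phi_{1\lambda}$. So the only terms of order less than $1$ come from $-2iA^\alpha\partial_\alpha\Phi$, and they are
\[
2\lambda^{1/2}\,\Re\big(c\,e^{i\theta/\lambda}\big)\,\langle d\theta,du_\sD\rangle\,\Psi_\sD e_\sD,\qquad\theta=u_\sA-u_\sB,\quad(\sA,\sB)\in\mathscr C,\quad\sD\in\mathbb A .
\]
If $\sD=\sA$ or $(\sA,\sD)\in\mathscr C$, then $\langle d\theta,du_\sD\rangle=0$ and the term vanishes. Otherwise its phases $u_\sD\pm\theta$ have a nonvanishing differential, since
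\[
\langle d(u_\sD\pm\theta),du_\sA\rangle=\langle du_\sD,du_\sA\rangle\ne0 .\qedhere
\]
\end{proof}

\subsection{Uniform existence time}

The function $\bV+\bE$ solves \eqref{KGML} exactly when
\begin{equation}\label{E}
\Box\bE=\bL+\bN-\bR,
\end{equation}
where the parts linear and nonlinear in $\bE$ are
\begin{align*}
\bL&=Q^\alpha(\bV,\partial_\alpha\bE)+Q^\alpha(\bE,\partial_\alpha\bV)+P'(\bV)\bE,\\
\bN&=Q^\alpha(\bE,\partial_\alpha\bE)+\tfrac12P''(\bV)(\bE,\bE)+P(\bE).
\end{align*}
It takes the data \eqref{data} when $\bE=-\bY$ and $\partial_t\bE=(\dot z,0)-\partial_t\bY$ at $t=0$. We measure $\bE$ by
\[
M(t)=\lambda^{-1}\|\bE(t)\|_2+\lambda^{-1/2}\|\partial\bE(t)\|_{1,\lambda}.
\]
Since $c|_{t=0}=0$, both $\bY$ and $\partial\bY$ reduce at $t=0$ to terms of order at least $1$. Proposition~\ref{prop:data} therefore gives
\begin{equation}\label{E0}
M(0)+\lambda^{-1}\|\partial_t\bE(0)\|_{H^{-1}}\lesssim1 .
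\end{equation}
The next proposition is the heart of the proof. Its estimates use only \eqref{F0}, \eqref{G}, \eqref{R} and \eqref{E0}. The phases play no further role.

\begin{prop}\label{prop:stab}
For $\lambda$ small enough, \eqref{E} has a solution $\bE\in\cH^2$ on $[0,T]$ with these data, and
\[
\sup_{[0,T]}M\lesssim1,\qquad\|\bE\|_{L^\infty([0,T],L^\infty)}\lesssim1,\qquad\|\bE\|_{L^4([0,T],L^\infty)}\lesssim\lambda^{1/8}.
\]
\end{prop}

\begin{proof}
For fixed $\lambda$, the right-hand side of \eqref{E} is a locally Lipschitz function of $(\bE,\partial_t\bE)\in H^2\times H^1$ with values in $H^1$. So there is a unique local solution, and it continues as long as $M$ stays bounded. Suppose that $M\le\Lambda$ on some interval $[0,\tau]\subset[0,T]$. We write $\lesssim_\Lambda$ when the constant may also depend on $\Lambda$. It never depends on $\tau$.

\textbf{Step 1: linear terms.} By \eqref{F0} and \eqref{G},
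\begin{equation}\label{Lstrong}
\|\bL\|_{1,\lambda}\lesssim\|\partial\bE\|_{1,\lambda}+\lambda^{-1/2}\|\bE\|_2+\lambda\|\bE\|_6\lesssim\lambda^{1/2}M .
\end{equation}
For the lower level, we split $\bV=\bF_0+\bG$ and move each derivative so that it never falls on $\bG$, and falls on $\bE$ only in products with $\bG$. By the Leibniz rule, $\bL=\partial_\alpha\tilde f^\alpha+\tilde g$ with
\begin{align*}
\tilde f^\alpha&=Q^\alpha(\bF_0,\bE)+Q^\alpha(\bE,\bG),\\
\tilde g&=Q^\alpha(\bE,\partial_\alpha\bF_0)-Q^\alpha(\partial_\alpha\bF_0,\bE)+Q^\alpha(\bG,\partial_\alpha\bE)-Q^\alpha(\partial_\alpha\bE,\bG)+P'(\bV)\bE .
\end{align*}
Hence
\begin{equation}\label{Lweak}
\|\tilde f\|_2+\|\tilde g\|_2\lesssim\|\bE\|_2+\lambda^{1/2}\|\partial\bE\|_2\le\lambda M .
\end{equation}
The constants in this step do not depend on $\Lambda$.

\textbf{Step 2: nonlinear terms.} On $[0,\tau]$ we have $\|\bE\|_2\le\Lambda\lambda$, $\|\partial\bE\|_2\le\Lambda\lambda^{1/2}$ and $\|\nabla\partial\bE\|_2\le\Lambda\lambda^{-1/2}$. The inequalities \eqref{GN} give
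\begin{equation}\label{Esob}
\|\bE\|_\infty\lesssim_\Lambda1,\qquad\|\bE\|_3\lesssim_\Lambda\lambda^{3/4},\qquad\|\bE\|_4\lesssim_\Lambda\lambda^{1/2},\qquad\|\partial\bE\|_4^2\lesssim_\Lambda\lambda^{-1/2}.
\end{equation}
Since $\bE$, $\bV$ and $\lambda\nabla\bV$ are bounded, we have pointwise
\[
|\bN|\lesssim_\Lambda|\bE|\big(|\bE|+|\partial\bE|\big),\qquad
\lambda|\nabla\bN|\lesssim_\Lambda|\bE|\big(|\bE|+|\partial\bE|+\lambda|\nabla\partial\bE|\big)+\lambda|\partial\bE|^2 .
\]
Using $L^{6/5}\subset H^{-1}$, we deduce
\begin{align}
\|\bN\|_{H^{-1}}&\lesssim_\Lambda\|\bE\|_3\big(\|\bE\|_2+\|\partial\bE\|_2\big)\lesssim_\Lambda\lambda^{5/4},\label{Nweak}\\
\|\bN\|_{1,\lambda}&\lesssim_\Lambda\lambda^{1/2}\|\bE\|_\infty+\lambda\|\partial\bE\|_4^2 .\label{Nstrong}
\end{align}
In particular $\|\Box\bE\|_{1,\lambda}\lesssim_\Lambda\lambda^{1/2}$, by \eqref{R}, \eqref{Lstrong} and \eqref{Esob}. The Strichartz estimate \eqref{Str} now gives $\|\partial\bE\|_{L^4([0,\tau]\times\R^3)}\lesssim_\Lambda1$. By the last inequality of \eqref{GN} and H\"older's inequality in time,
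\begin{equation}\label{L4}
\|\bE\|_{L^4([0,\tau],L^\infty)}\lesssim\|\bE\|_{L^4([0,\tau]\times\R^3)}^{1/4}\|\nabla\bE\|_{L^4([0,\tau]\times\R^3)}^{3/4}\lesssim_\Lambda\lambda^{1/8}.
\end{equation}
Inserting these two bounds in \eqref{Nstrong}, we obtain
\begin{equation}\label{Nint}
\int_0^\tau\|\bN\|_{1,\lambda}\,dt\lesssim_\Lambda\lambda^{1/2+1/8}.
\end{equation}

\textbf{Step 3: bootstrap.} Apply the energy estimate \eqref{energy} to \eqref{E} and multiply by $\lambda^{-1/2}$. Apply the lower estimate \eqref{weak} to
\[
\Box\bE=\partial_\alpha(\tilde f^\alpha-f^\alpha)+(\tilde g-g+\bN)
\]
and multiply by $\lambda^{-1}$. Add the results, and use \eqref{R}, \eqref{E0}, \eqref{Lstrong}, \eqref{Lweak}, \eqref{Nweak} and \eqref{Nint}. For $t\le\tau$ this gives
\[
M(t)\le C_1+C_\Lambda\lambda^{1/8}+C_1\int_0^tM(s)\,ds,
\]
with $C_1\ge M(0)$ independent of $\Lambda$ and $\lambda$. Choose $\Lambda=2(C_1+1)e^{C_1T}$, and then $\lambda_0\le1$ with $C_\Lambda\lambda_0^{1/8}\le1$. For $\lambda<\lambda_0$, Gr\"onwall's lemma gives $M\le\Lambda/2$ on $[0,\tau]$. By continuity, the solution exists on $[0,T]$ and satisfies $M\le\Lambda/2$ there. The other two bounds are \eqref{Esob} and \eqref{L4}. Finally, $\partial_t^2\bE\in C([0,T],L^2)$ by the equation.
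\end{proof}

\section{Putting everything together}\label{sec:end}

\subsection{Proof of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\bF_\lambda=\bV+\bE$, so that $\bZ_\lambda=\bY+\bE\in\cH^2$. This function solves \eqref{KGML} with the data \eqref{data}. By Proposition~\ref{prop:data} and Lemma~\ref{lem:gauge}, it solves \eqref{KGM} in Lorenz gauge.

The field $\Phi_\lambda$ solves a linear wave equation with bounded coefficients and data supported in $B_S$. It is therefore supported in $K$, and so is $J(\bF_\lambda)$. The data of $A^0_\lambda-A^0_0$ are also supported in $B_S$. Hence $A^0_\lambda-A_0^0$ and $Z^0_\lambda$ are supported in $K$, and their weighted and unweighted norms are equivalent. With Propositions~\ref{prop:bg} and~\ref{prop:res}, this proves points 1 and 2.

The terms of $\bY$ have order at least $1$, and $M\lesssim1$. Thus
\begin{equation}\label{Z}
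\|\bZ_\lambda\|_2+\lambda\|\partial\bZ_\lambda\|_2\lesssim\lambda,\qquad\|\bF_\lambda-\bF_0\|_{1,\lambda}\lesssim\lambda^{1/2}.
\end{equation}
Point 3 follows by interpolation between $L^2$ and $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Point 2 is part of Proposition~\ref{prop:bg}. The convergence in $L^2$ and in $L^2_{\delta_0}$ follows from \eqref{Z} and the support of $A_\lambda^0-A^0_0$.

Recall that $\bF_\lambda-\bF_0=\bG+\bE$. For $4\le p<\infty$, \eqref{G} and interpolation of the last two bounds of Proposition~\ref{prop:stab} give
\[
\|\bF_\lambda-\bF_0\|_{L^p([0,T],L^\infty)}\lesssim\lambda^{1/2}+\lambda^{1/(2p)} .
\]
Smaller $p$ follow by H\"older's inequality.

For the derivatives, note first that $\|\partial\bE\|_2\lesssim\lambda^{1/2}$. The terms of $\partial\bG$ have order at least $-1/2$, and those of $\partial\bY$ have order at least $0$. Those of order at most $0$ have phases $\pm u_\sA$ or $u_\sA-u_\sB$ with $\sA\ne\sB$. By Lemma~\ref{lem:osc},
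\[
\|\partial\bG\|_{H^{-1}}+\|\partial\bY\|_{H^{-1}}\lesssim\lambda^{1/2},\qquad\|\partial\bG\|_2\lesssim\lambda^{-1/2},
\]
and so $\|\partial\bG\|_{H^{-1/2}}\lesssim1$. Thus $\partial(\bF_\lambda-\bF_0)$ is bounded in $H^{-1/2}$, $\partial\bZ_\lambda$ is bounded in $L^2$, and both tend to $0$ in $H^{-1}$. This gives the two weak limits.
\end{proof}

\subsection{Comparison with the literature}

The background system \eqref{bg}, the two kinds of corrector, and the use of a Strichartz estimate for $\bE\,\partial\bE$ come from \cite{Salvi}. Division by the symbol for non-resonant interactions is standard and is used in \cite{HL}. Weighting parts of an unknown by different powers of the wavelength is a familiar device in geometric optics with large amplitudes; see \cite{JMR}, and \cite{LT} for the general stability problem. Estimating a difference one derivative below the energy is common in uniqueness proofs, and correcting the electric field by a gradient is the usual way to enforce Gauss's law. Our contribution is to combine the two levels in the single quantity $M$, and to observe that the residual satisfies \eqref{R}.

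This removes most of the argument of \cite{Salvi}. There the remainder is coupled to transport equations for additional amplitudes, as it is in Touati's work on the Einstein equations \cite{Touati}. The loss of derivative is handled with auxiliary unknowns for the d'Alembertians of these amplitudes, a commutator estimate, frequency projectors depending on $\lambda$, and two spacetime product lemmas. The constraint is solved by inverting a perturbed Laplacian in weighted spaces. Here these are replaced by Proposition~\ref{prop:stab} and formula \eqref{data}.

The intermediate results of \cite{Salvi} allow a larger class of initial errors, of size $\lambda^{1/2}$ in the energy norm with no better bound in $L^2$. That class is not part of the two main theorems, and we do not treat it: our argument needs \eqref{E0}.

\section{Appendix}

\subsection{Estimates for evolution equations}

We use the original estimate of Strichartz \cite{Strichartz}: with $|D|=\sqrt{-\Delta}$ on $\R^3$,
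\begin{equation}\label{Str0}
\|e^{\pm it|D|}h\|_{L^4(\R\times\R^3)}\lesssim\|h\|_{\dot H^{1/2}} .
\end{equation}

\begin{lem}
Let $w\in C([0,\tau],H^2)\cap C^1([0,\tau],H^1)$ with $\Box w\in C([0,\tau],H^1)$ and $\tau\le T$. For $t\le\tau$,
\begin{align}
\|\partial w(t)\|_{1,\lambda}&\lesssim\|\partial w(0)\|_{1,\lambda}+\int_0^t\|\Box w\|_{1,\lambda}\,ds,\label{energy}\\
\lambda^{1/2}\|\partial w\|_{L^4([0,t]\times\R^3)}&\lesssim\|\partial w(0)\|_{1,\lambda}+\int_0^t\|\Box w\|_{1,\lambda}\,ds.\label{Str}
\end{align}
If $\Box w=\partial_\alpha f^\alpha+g$ with $f\in C^1([0,\tau],L^2)$ and $g\in C([0,\tau],H^{-1})$, then
\begin{equation}\label{weak}
\|w(t)\|_2\lesssim\|w(0)\|_2+\|\partial_tw(0)\|_{H^{-1}}+\|f^0(0)\|_2+\int_0^t\big(\|f\|_2+\|g\|_{H^{-1}}\big)\,ds .
\end{equation}
\end{lem}

\begin{proof}
Let $U(t)=|D|^{-1}\sin(t|D|)$. Duhamel's formula reads
\[
w(t)=\cos(t|D|)w(0)+U(t)\partial_tw(0)-\int_0^tU(t-s)\Box w(s)\,ds .
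\]
It expresses $\partial w$ through the propagators $e^{\pm i(t-s)|D|}$ and bounded Fourier multipliers, applied to $\partial w(0)$ and $\Box w(s)$. Plancherel's theorem gives \eqref{energy}. Minkowski's inequality, \eqref{Str0} and the bound $\lambda^{1/2}\|h\|_{\dot H^{1/2}}\lesssim\|h\|_{1,\lambda}$ give \eqref{Str}. For \eqref{weak}, note that $U(t):H^{-1}\to L^2$ is bounded uniformly for $|t|\le T$, and that
\[
\int_0^tU(t-s)\partial_sf^0(s)\,ds=-U(t)f^0(0)+\int_0^t\cos\big((t-s)|D|\big)f^0(s)\,ds .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:transport}
Let $\theta$ be real and locally in $\cH^5$, with $\langle d\theta,d\theta\rangle=0$ and $\partial_t\theta\ne0$ on $\Omega$. Let $b_0\in H^3$ be supported in $B_S$, and let $h\in C([0,T],H^3)$ be supported in $K$. Then the problem $\sL_\theta b=h$, $b(0)=b_0$, has a unique solution $b\in C([0,T],H^3)$ supported in $K$, and
\[
\|b(t)\|_{H^3}\lesssim\|b_0\|_{H^3}+\int_0^t\|h\|_{H^3}\,ds .
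\]
If $h\in\cX^2$ as well, then $b\in\cX^3$.
\end{lem}

\begin{proof}
After division by $-2\partial_t\theta$, the operator becomes $\partial_t+\omega\cdot\nabla+m$, with $|\omega|=1$ on $\Omega$. Cut off the coefficients outside a neighbourhood of $K$ in $\Omega$, so that $\omega\in\cH^4$ and $m\in\cH^3$. The usual energy method for transport equations then applies in $H^3$. The characteristics have speed at most one, which gives the support. The time derivatives are read from the equation.
\end{proof}

\subsection{Sobolev inequalities}

We use the following cases of the Sobolev and Gagliardo-Nirenberg inequalities \cite{Nirenberg}, for $h\in H^1(\R^3)$ in the first line and $h\in H^2(\R^3)$ in the second:
\begin{equation}\label{GN}
\begin{gathered}
\|h\|_6\lesssim\|\nabla h\|_2,\qquad\|h\|_3\lesssim\|h\|_2^{1/2}\|\nabla h\|_2^{1/2},\qquad\|h\|_4\lesssim\|h\|_2^{1/4}\|\nabla h\|_2^{3/4},\\
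\|h\|_\infty\lesssim\|\nabla h\|_2^{1/2}\|\nabla^2h\|_2^{1/2},\qquad\|h\|_\infty\lesssim\|h\|_4^{1/4}\|\nabla h\|_4^{3/4}.
\end{gathered}
\end{equation}

\end{document}
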